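\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ot}{\otimes}
\newcommand{\Up}{\Upsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Ideals of quantum affine algebras]{\bf Two-sided ideals of quantum affine algebras}
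\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quotient of a quantum affine algebra, twisted or untwisted, in which the canonical central element takes the value $c$ is a simple ring if and only if $c\ne\pm1$. Here $q$ is not a root of unity. This determines all two-sided ideals away from level zero, and the annihilator of every module of nonzero level. The proof applies to algebras defined by general shuffle data, and it also tells exactly which central quotients of the elliptic Hall algebra are simple. In the last part we treat $c=\pm1$ with $q$ transcendental, and show that every proper quotient has finite Gelfand-Kirillov dimension. Our main tool is the separation of tensor factors by modes of high degree, as used by Guo and Zhao, applied to the adjoint action.
\end{abstract}

\section{Introduction}

Quantum affine algebras are known mainly through their finite-dimensional modules and their highest weight modules. Much less is known about their two-sided ideals. A quantum group of finite type has a large family of primitive ideals, see \cite{Jo}. We will show that in affine type nothing of this kind survives once the level is nonzero.

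Let $U$ be the Drinfeld-Jimbo algebra of an affine Cartan matrix, let $C$ be its canonical central element, and put $U_c=U/(C-c)$. The values $c=\pm1$ correspond to level zero.

For affine Lie algebras the subject began with Chari's theorem \cite{Ch} that annihilators of Verma modules are centrally generated. Iyudu and Sierra \cite{IS} later found that all proper quotients of the enveloping algebra of the Witt algebra have polynomial growth. Biswal and Sierra \cite{BS} proved the same for affine Lie algebras at level zero, and showed that the central quotients of nonzero level are simple. Quite recently Pham and Tan \cite{PT} obtained the simplicity theorem for the Virasoro algebra, while Petukhov and Sierra \cite{PS} showed that the ideals of the enveloping algebra of a loop algebra do not satisfy the ascending chain condition.

On the quantum side, the adjoint action of a quantized Kac-Moody algebra was studied by Joseph and Letzter \cite{JL}. As far as we know, the simplicity of $U_c$ has remained open, even in type $A_1^{(1)}$. It does not follow from \cite{BS}, because simplicity is not inherited by deformations. For example, the Weyl algebra is simple, but the algebra with relation $xy-qyx=1$, $q\ne1$, has one-dimensional modules. Also, the argument of \cite{BS} takes place in the symmetric algebra of the Lie algebra, which is not available here.

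We settle this question with an idea from the theory of modules. Guo and Zhao \cite[Theorem 3.3]{GZ}, extending a result of Chari and Pressley \cite{CP}, determined the submodules of $E\ot L$, where $E$ is an evaluation module and each vector of $L$ is killed by all modes of high degree. Their point is that the high modes do not see $L$, and yet generate all the operators needed on $E$. We observe that $U_c$ itself has this shape under the adjoint action of its Heisenberg subalgebra. The two Drinfeld halves play the role of $E$, with variable evaluation points, and the Heisenberg algebra plays the role of $L$. The Density Theorem used in \cite{GZ} is replaced by a statement on power sums. We describe the two halves by the shuffle construction of Feigin-Odesskii and Enriquez \cite{En}, in the generality of \cite{N2}.

The material is arranged in the following way. In Sect.2 we introduce a class of algebras given by Drinfeld type relations, and in Sect.3 we collect some commutation formulas. In Sect.4 we separate the tensor factors (Theorem \ref{separation}). In Sect.5 we deduce a general simplicity theorem (Theorem \ref{main}). In Sect.6 we show, for all affine types and all $q$ that are not roots of unity, that $U_c$ is simple if and only if $c\ne\pm1$ (Theorem \ref{affine}). This gives all ideals of $U$ away from level zero (Corollary \ref{ideals}). We also obtain the corresponding criterion for the elliptic Hall algebra (Theorem \ref{hall}). In Sect.7 we prove that every proper quotient of $U_{\pm1}$ has finite Gelfand-Kirillov dimension (Theorem \ref{growth}). This last result is proved only for transcendental $q$.

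We write $\N$ and $\Z_+$ for the positive and the nonnegative integers. The ground field $\kk$ is any field containing $\C$. Algebras are unital, and ideals are two-sided.

\section{Notation}

Fix a finite set $I$ of colours, numbers $d_i\in\N$ for $i\in I$, and nonzero rational functions $\zeta_{ij}(u)\in\kk(u^{d_i})\cap\kk(u^{d_j})$. Put
$$g_{ij}(u)=\zeta_{ij}(u)/\zeta_{ji}(u^{-1}),\qquad I_m=\{i\in I\mid d_i\text{ divides }m\}.$$
We assume that $g_{ij}(0),g_{ij}(\infty)\in\kk^*$, and define $b_{ij}(m)$ for $m\ne0$ by writing the expansions of $g_{ij}$ at $0$ and at $\infty$ as
\begin{equation}\label{b}
g_{ij}(0)\exp\sum_{m>0}b_{ij}(m)u^m,\qquad g_{ij}(\infty)\exp\sum_{m>0}b_{ij}(-m)u^{-m}.
\end{equation}
Then $b_{ij}(-m)=-b_{ji}(m)$, and $b_{ij}(m)=0$ unless $i,j\in I_m$.

Fix also an abelian group $\Gamma$, characters $\chi_j:\Gamma\to\kk^*$, and elements $K_i^\pm\in\kk^*\Gamma$ of the group algebra such that $\chi_j(K_i^+)=g_{ij}(0)$ and $\chi_j(K_i^-)=g_{ij}(\infty)$. Here $\chi_j$ is extended trivially to scalars. We always assume:
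\begin{itemize}
\item[(A1)] the matrix $(b_{ij}(m))_{i,j\in I_m}$ is invertible for every $m\neq0$;
\item[(A2)] $\bigcap_j\ker\chi_j=\{1\}$ in $\Gamma$.
\end{itemize}

\begin{defn}
Let $c\in\kk^*$. A {\it Drinfeld algebra of charge $c$} is a nonzero algebra $A$ generated by the image of a homomorphism $\Gamma\to A^\times$ and by elements $e_{i,k},f_{i,k},a_{i,m}$, where $i\in I$, $k,m\in d_i\Z$, $m\ne0$, such that for $\gamma\in\Gamma$
\begin{gather}
\gamma e_{j,k}=\chi_j(\gamma)e_{j,k}\gamma,\quad \gamma f_{j,k}=\chi_j(\gamma)^{-1}f_{j,k}\gamma,\quad \gamma a_{i,m}=a_{i,m}\gamma,\label{r1}\\
[a_{i,m},e_{j,k}]=b_{ij}(m)e_{j,k+m},\quad [a_{i,m},f_{j,k}]=-c^{|m|}b_{ij}(m)f_{j,k+m},\label{r2}\\
[a_{i,m},a_{j,n}]=\delta_{m+n,0}(1-c^{2|m|})b_{ij}(m),\label{r3}\\
[e_{i,k},f_{j,l}]=\delta_{ij}\big(c^{-l}\psi^+_{j,k+l}-c^{l}\psi^-_{j,k+l}\big),\label{r4}
\end{gather}
where $\psi_j^\pm(t)=\sum_n\psi^\pm_{j,n}t^{-n}=K_j^\pm\exp\sum_{m>0}a_{j,\pm m}t^{\mp m}$. A symbol of colour $j$ whose index is not in $d_j\Z$ is read as $0$.
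\end{defn}

The algebra $A$ may satisfy further relations. In particular, a nonzero quotient of a Drinfeld algebra is a Drinfeld algebra.

Let $Q_+=\bigoplus_i\Z_+\al_i$, and let $\cF^+$ and $\cF^-$ be the free algebras on the $e_{i,k}$ and on the $f_{i,k}$. Both are graded by $Q_+$, a letter of colour $i$ having degree $\al_i$. For $\be=\sum n_i\al_i$ of height $\hgt\be=\sum n_i=n$, take $n_i$ variables of each colour $i$. If $z$ and $z'$ have colours $i$ and $j$, we write
$$\zeta(z,z')=\zeta_{ij}(z'/z),\qquad g(z,z')=\zeta(z,z')/\zeta(z',z)=g_{ij}(z'/z).$$
Define a linear map $\Up^+$ from $\cF^+_\be$ to the rational functions in these variables by
\begin{equation}\label{shuffle}
\Up^+(e_{i_1,k_1}\cdots e_{i_n,k_n})=\sum z_1^{k_1}\cdots z_n^{k_n}\prod_{a<b}\zeta(z_a,z_b),
\end{equation}
the sum being over all enumerations $z_1,\dots,z_n$ of the variables in which $z_a$ has colour $i_a$. Define
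$$\Up^-(f_{i_1,k_1}\cdots f_{i_n,k_n})=\Up^+(e_{i_n,k_n}\cdots e_{i_1,k_1}).$$
By \eqref{shuffle}, $\Up^\pm(xx')$ is a bilinear expression in $\Up^\pm(x)$ and $\Up^\pm(x')$. So $\ker\Up^\pm$ is an ideal, and we have graded algebras $S^\pm=\cF^\pm/\ker\Up^\pm$.

Let $\Lambda_\be$ be the ring of Laurent polynomials in the $d_i$-th powers of the variables of colour $i$, $i\in I$, that are symmetric in each colour. For fixed $i_1,\dots,i_n$, identify $e_{i_1,k_1}\cdots e_{i_n,k_n}$ with $z_1^{k_1}\cdots z_n^{k_n}$, and do the same for the $f$'s. This makes $\cF_\be^\pm$ a $\Lambda_\be$-module, and $\Up^\pm$ is $\Lambda_\be$-linear. Hence $S^\pm_\be$ is a $\Lambda_\be$-submodule of a field of rational functions.

\begin{defn}
A Drinfeld algebra $A$ is {\it reduced} if the natural maps $\cF^\pm\to A$ factor through $S^\pm$.
\end{defn}

\begin{rem}\label{opposite}
Let $A$ be a Drinfeld algebra of charge $c$. Substitution in \eqref{r1}--\eqref{r4} shows that $A^{\mathrm{op}}$ is a Drinfeld algebra of charge $c^{-1}$, with generators
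$$\gamma'=\gamma,\quad e'_{i,k}=f_{i,k},\quad f'_{i,k}=e_{i,k},\quad a'_{i,m}=c^{-|m|}a_{i,m}.$$
It is reduced if $A$ is. So the roles of the two halves can be exchanged.
\end{rem}

\section{Commutation formulas}

The computations in this section are of a standard kind, compare \cite{N2}. The letter $t$ stands for a variable of colour $j$, and $l,s\in d_j\Z$.

\begin{lem}\label{derivation}
Let $j\in I$ and $\be=\sum n_i\al_i\in Q_+$. There are linear maps $\partial^\pm_{j,s}:\cF^+_\be\to\cF^+_{\be-\al_j}$, equal to zero if $n_j=0$, such that the following hold for $x\in\cF_\be^+$.
\begin{itemize}
\item[(i)] We have $\partial^\pm_{j,s}x=0$ for $\pm s\gg0$, and in every Drinfeld algebra of charge $c$
$$[x,f_{j,l}]=c^{-l}\sum_s\psi^+_{j,l+s}\,\partial^+_{j,s}x-c^{l}\sum_s\psi^-_{j,l+s}\,\partial^-_{j,s}x.$$
\item[(ii)] The maps $\partial^\pm_{j,s}$ preserve $\ker\Up^+$, so they act on $S^+$.
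\item[(iii)] If $n_j>0$ and $\Up^+(x)\ne0$, then $\Up^+(\partial^+_{j,s}x)\ne0$ for some $s$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x=e_{i_1,k_1}\cdots e_{i_n,k_n}$, and let $x^{(a)}$ be $x$ with its $a$-th letter deleted. As above, $z_b$ acts by raising the index $k_b$. Put
$$\sum_s(\partial_{j,s}^\pm x)t^s=\sum_{a:\ i_a=j}t^{k_a}\prod_{b<a}g(z_b,t)\,x^{(a)},$$
expanded at $t=\infty$ for the sign $+$ and at $t=0$ for the sign $-$. With the same expansions, \eqref{b}--\eqref{r2} give
$$e_{i_b,k_b}\psi_j^\pm(t)=\psi_j^\pm(t)\,g(z_b,t)\,e_{i_b,k_b}.$$
Expand $[x,f_{j,l}]$ by the Leibniz rule and \eqref{r4}, and move the factors $\psi^\pm$ to the left. This proves (i). The sums are finite because $\psi^\pm_{j,n}=0$ for $\pm n<0$.

Now let $n_j>0$, and let $t$ be one of the variables of colour $j$ in \eqref{shuffle}. Sort the terms of \eqref{shuffle} by the position of $t$. We find that $\sum_s\Up^+(\partial^\pm_{j,s}x)t^s$ are the Laurent expansions at $\infty$ and at $0$ of the rational function
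$$\Up^+(x)\Big/\prod_{z\ne t}\zeta(t,z).$$
Parts (ii) and (iii) follow.
\end{proof}

\begin{lem}\label{exchange}
Let $j\in I$ and $\al\in Q_+$.
\begin{itemize}
\item[(i)] There are nonzero $P=\sum P_st^s$ and $P'=\sum P'_st^s$ in $\Lambda_\al[t^{d_j}]$ such that
$$\sum_s(P_sy)f_{j,l+s}=\sum_sf_{j,l+s}(P'_sy),\quad\forall\ y\in S^-_\al,\ l\in d_j\Z.$$
\item[(ii)] If $0\ne\sum Y_st^s\in S^-_\al[t^{\pm d_j}]$, then $\sum_sY_sf_{j,l+s}\ne0$ in $S^-$ for some $l$.
\end{itemize}
\end{lem}

\begin{proof}
For $\sum Y_st^s\in S^-_\al[t^{\pm d_j}]$ put $Y(t)=\sum\Up^-(Y_s)t^s$. Then
\begin{align*}
\Up^-\Big(\sum_sY_sf_{j,l+s}\Big)&=\sum_tt^l\,Y(t)\prod_{w\ne t}\zeta(t,w),\\
\Up^-\Big(\sum_sf_{j,l+s}Y_s\Big)&=\sum_tt^l\,Y(t)\prod_{w\ne t}\zeta(w,t).
\end{align*}
Here $t$ runs over the variables of colour $j$ attached to $\al+\al_j$, and the remaining variables $w$ are substituted into $\Up^-(Y_s)$. For (i) we therefore need $P/P'=\prod_wg(w,t)$. Take for $P$ the product of the numerators and for $P'$ the product of the denominators. For (ii), suppose that the first sum vanishes for all $l$. By the Vandermonde determinant each of its terms vanishes, so $Y(t)=0$.
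\end{proof}

\section{Separation of the tensor factors}

In this section and the next one, $A$ is a reduced Drinfeld algebra of charge $c$.

Let $H$ be the tensor product of $\kk[\Gamma]$ with the algebra defined by the generators $a_{i,m}$ and the relations \eqref{r3}. By writing negative modes to the left of positive ones, we identify $H$ as a vector space with the polynomials in the $a_{i,m}$ over $\kk[\Gamma]$. Put
$$V_{\al,\be}=S^-_\al\ot H\ot S^+_\be,\qquad V=\bigoplus_{\al,\be\in Q_+}V_{\al,\be}.$$
Let $\mu:V\to A$ be the multiplication map and $\cJ=\ker\mu$. The relations show that $\mu$ is surjective. Our aim is to prove that $\cJ=0$.

We write an element of $V_{\al,\be}$ as $u=\sum_{\gamma\in\Gamma}\gamma u_\gamma$, where $u_\gamma$ is a polynomial in the $a_{i,m}$ with coefficients in $S^-_\al\ot S^+_\be$. Denote the variables of colour $i$ attached to $\al$ by $w_{i,b}$, and those attached to $\be$ by $z_{i,a}$. Since $S_\al^-\ot S_\be^+\subseteq\kk(w,z)$, the space $V_{\al,\be}$ is a torsion-free module over the domain
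$$R_{\al,\be}=\Lambda_\al\ot\Lambda_\be.$$

By (A1) we can define $p_{i,m}$, $i\in I_m$, by $a_{j,m}=\sum_ib_{ji}(m)p_{i,m}$. From \eqref{r1}--\eqref{r3} we get, for $u\in V_{\al,\be}$,
\begin{equation}\label{ad}
[p_{i,m},\mu(u)]=\mu\Big(\pi_{i,m}u+(1-c^{2|m|})\frac{\partial u}{\partial a_{i,-m}}\Big),
\end{equation}
where
$$\pi_{i,m}=\sum_az_{i,a}^m-c^{|m|}\sum_bw_{i,b}^m\in R_{\al,\be}.$$

For $N\in\N$ let $\cA_N$ be the polynomial ring in symbols $X_{i,m}$ with $m\ge N$, $i\in I_m$. It acts on each $V_{\al,\be}$, and hence on $V$, through the homomorphism
$$\rho_{\al,\be}:\cA_N\to R_{\al,\be},\qquad X_{i,m}\mapsto\pi_{i,m}.$$
If $N$ is so large that no $a_{i,-m}$ with $m\ge N$ occurs in $u$, then the derivative in \eqref{ad} vanishes on all of $\cA_Nu$ for $m\geq N$. Therefore
\begin{equation}\label{high}
u\in\cJ\quad\Longrightarrow\quad\cA_Nu\subseteq\cJ\ \text{ for all sufficiently large }N.
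\end{equation}
The next lemma says that the high modes still supply enough operators.

\begin{lem}\label{power}
Let $N\in\N$ and $\al,\be\in Q_+$.
\begin{itemize}
\item[(i)] The rings $\rho_{\al,\be}(\cA_N)$ and $R_{\al,\be}$ have the same field of fractions.
\item[(ii)] If $(\al',\be')\ne(\al,\be)$ and $\hgt(\al'+\be')\le\hgt(\al+\be)$, then $\ker\rho_{\al',\be'}\not\subseteq\ker\rho_{\al,\be}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a colour $i$. Let $\xi_1,\dots,\xi_n$ be the elements $z_{i,a}^{d_i}$ and $(cw_{i,b})^{d_i}$, which we call the nodes of colour $i$. Give the former the sign $\epsilon=1$ and the latter the sign $\epsilon=-1$. Then $\pi_{i,d_ik}=\sum_\nu\epsilon_\nu\xi_\nu^k$ for $k>0$, and so
\begin{equation}\label{hankel}
\det\big(\pi_{i,d_i(k+a+b)}\big)_{0\le a,b<n}=\prod_\nu\epsilon_\nu\xi_\nu^k\prod_{\nu<\nu'}(\xi_\nu-\xi_{\nu'})^2\ne0.
\end{equation}

(i). Let $L$ be the field of fractions of $\rho_{\al,\be}(\cA_N)$. The sequence $(\pi_{i,d_ik})_{k>0}$ satisfies the linear recurrence with characteristic polynomial $\prod_\nu(T-\xi_\nu)$. By \eqref{hankel} with $k\ge N$ and Cramer's rule, this polynomial lies in $L[T]$. Thus the field generated by the nodes of all colours is Galois over $L$, and the Galois group permutes the nodes of each colour. It fixes $\sum\epsilon_\nu\xi_\nu^k$ for all large $k$. Geometric sequences with distinct nonzero ratios are linearly independent, so it preserves the signs of the nodes. Hence it fixes $R_{\al,\be}$, and $R_{\al,\be}\subseteq L$.

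(ii). If the inclusion holds, we get a surjection $\rho_{\al',\be'}(\cA_N)\to\rho_{\al,\be}(\cA_N)$. By (i) these domains have transcendence degrees $\hgt(\al'+\be')$ and $\hgt(\al+\be)$. A surjection with nonzero kernel lowers the transcendence degree, so this one is an isomorphism. Extend it to the algebraic closures of the fields of fractions. By the same linear independence, it maps the nodes of each colour and sign for $(\al',\be')$ bijectively onto those for $(\al,\be)$. This gives $(\al',\be')=(\al,\be)$, a contradiction.
\end{proof}

Now define
$$M_{\al,\be}=\{u\in V_{\al,\be}\mid Gu\in\cJ\text{ for some nonzero }G\in R_{\al,\be}\}.$$
The following is our counterpart of \cite[Theorem 3.3]{GZ}.

\begin{thm}\label{separation}
Let $\al,\be\in Q_+$.
\begin{itemize}
\item[(i)] The set $M_{\al,\be}$ is an $R_{\al,\be}$-submodule of $V_{\al,\be}$. Any finitely many of its elements are sent into $\cJ$ by a single nonzero $G\in R_{\al,\be}$.
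\item[(ii)] It is stable under multiplication of the middle factor by $\Gamma$, and under $\partial/\partial a_{i,m}$ whenever $c^{2m}\ne1$.
\item[(iii)] If $u\in\cJ$ and all nonzero components $u_{\al',\be'}$ of $u$ satisfy $\hgt(\al'+\be')\le\hgt(\al+\be)$, then $u_{\al,\be}\in M_{\al,\be}$.
\end{itemize}
\end{thm}

\begin{proof}
(i). Take finitely many $u_\nu\in M_{\al,\be}$ and $\varphi_\nu\in R_{\al,\be}$. Choose $G_\nu\ne0$ with $G_\nu u_\nu\in\cJ$, and $N$ so large that \eqref{high} applies to all $G_\nu u_\nu$. By Lemma \ref{power}(i) there is a nonzero $G\in R_{\al,\be}$ with $G\varphi_\nu/G_\nu\in\rho_{\al,\be}(\cA_N)$ for all $\nu$. Then $G\varphi_\nu u_\nu\in\cJ$ for all $\nu$. Both statements follow.

(ii). Left multiplication by $\gamma$ in $A$ agrees on $V_{\al,\be}$, up to a nonzero scalar, with multiplication of the middle factor by $\gamma$. This gives the first statement. For the second, let $Gu\in\cJ$ with $G\ne0$. By \eqref{ad},
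$$\pi_{i,-m}Gu+(1-c^{2|m|})\,G\,\partial u/\partial a_{i,m}\in\cJ.$$
The first term lies in $M_{\al,\be}$ by (i). Hence so does the second, and so does $\partial u/\partial a_{i,m}$.

(iii). Take $N$ as in \eqref{high}. For each nonzero component with $(\al',\be')\ne(\al,\be)$, Lemma \ref{power}(ii) gives an element of $\ker\rho_{\al',\be'}$ outside $\ker\rho_{\al,\be}$. Let $X$ be the product of these elements. Then $\rho_{\al,\be}(X)\ne0$ and $\rho_{\al,\be}(X)u_{\al,\be}=Xu\in\cJ$.
\end{proof}

\section{Simplicity of reduced Drinfeld algebras}

We call $u\in V_{\al,\be}$ {\it plain} if $u\in S_\al^-\ot1\ot S_\be^+$. The {\it size} of $u=\sum\gamma u_\gamma$ is $\sum_{u_\gamma\ne0}(1+\deg u_\gamma)$, where $\deg$ is the total degree in the $a_{i,m}$. We will first produce plain elements in $\cJ$, and then shorten them.

For $j\in I$ let $\tau_j:H\to H[t^{\pm d_j}]$ be the substitution
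$$\gamma\mapsto\chi_j(\gamma)^{-1}\gamma,\qquad a_{i,m}\mapsto a_{i,m}-c^{|m|}b_{ij}(m)t^m.$$
If $\tau_jh=\sum h_st^s$, then $hf_{j,l}=\sum f_{j,l+s}h_s$ in $A$. We let $\tau_j$ act on the middle factor of $V_{\al,\be}$, and $\partial^\pm_{j,s}$ on the last one. Define
$$\Phi_l:V_{\al,\be}[t^{\pm d_j}]\to V_{\al+\al_j,\be},\qquad(y\ot h\ot x)t^s\mapsto yf_{j,l+s}\ot h\ot x.$$

\begin{lem}\label{commutator}
Let $u\in M_{\al,\be}$, $j\in I$, and let $P$ be as in Lemma \ref{exchange}. After multiplying $u$ by a suitable nonzero element of $R_{\al,\be}$, we have for all $l\in d_j\Z$
\begin{equation}\label{key}
\Phi_l\big(P(\tau_ju-u)\big)+c^{-l}\sum_sv^+_s\psi^+_{j,l+s}-c^l\sum_sv^-_s\psi^-_{j,l+s}\in\cJ.
\end{equation}
Here $v_s^\pm\in V_{\al,\be-\al_j}$ are defined by $\sum_sv_s^\pm t^s=P\sum_s(\partial_{j,s}^\pm u)t^s$, and $\psi^\pm$ multiplies the middle factor on the right.
\end{lem}

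\begin{proof}
By Theorem \ref{separation}(i) we may assume that all $P_su$ and $P'_su$ lie in $\cJ$. Then
$$\sum_s\mu(P_su)f_{j,l+s}-\sum_sf_{j,l+s}\,\mu(P_s'u)=0.$$
The second sum equals $\mu\Phi_l(Pu)$ by Lemma \ref{exchange}(i). In the first sum write $yhxf=yhfx+yh[x,f]$. The terms $yhfx$ add up to $\mu\Phi_l(P\tau_ju)$. By Lemma \ref{derivation}(i), the terms $yh[x,f]$ give the last two sums in \eqref{key}.
\end{proof}

Multiplication by a nonzero element of $R_{\al,\be}$ is injective and commutes with $\tau_j$. It does not change the set of monomials of $H$ occurring in $u$. So the replacement made in Lemma \ref{commutator} is harmless below.

\begin{lem}\label{raise}
Let $j\in I$ and $u=\sum\gamma u_\gamma\in M_{\al,\be}$ with $u_1\ne0$.
\begin{itemize}
\item[(i)] If $\tau_ju\ne u$, then $M_{\al+\al_j,\be}$ contains a nonzero element of smaller size, which involves only those $\gamma$ and $a_{i,m}$ that occur in $u$.
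\item[(ii)] If $\tau_ju=u$, then $\chi_j(\gamma)=1$ whenever $u_\gamma\ne0$, and
\begin{equation}\label{constant}
\sum_{i\in I_m}b_{ij}(m)\frac{\partial u}{\partial a_{i,m}}=0,\quad\forall\ m\ne0.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i). We have $P(\tau_ju-u)\ne0$ by torsion-freeness. By Lemma \ref{exchange}(ii), $u'=\Phi_l(P(\tau_ju-u))$ is nonzero for some $l$. Theorem \ref{separation}(iii), applied to \eqref{key}, gives $u'\in M_{\al+\al_j,\be}$. For every $\gamma$ we have $\deg u'_\gamma\le\deg u_\gamma$, where $\deg0=-\infty$. For $\gamma=1$ the inequality is strict, since the terms of top degree cancel. So $u'$ has the required properties.

(ii). The terms of top degree in $u_\gamma$ give $\chi_j(\gamma)=1$. Hence $u$ is invariant under translation by the vector $(c^{|m|}b_{ij}(m)t^m)_{i,m}$, and so by all its integer multiples. Its derivative in this direction therefore vanishes. The coefficient of $t^m$ gives \eqref{constant}.
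\end{proof}

\begin{cor}\label{plain}
If $\cJ\ne0$, then $\cJ$ contains a nonzero plain element of some $V_{\al,\be}$.
\end{cor}

\begin{proof}
By Theorem \ref{separation}(iii) some $M_{\al,\be}$ is nonzero. Among the nonzero elements of all the $M_{\al,\be}$ choose $u$ of least size. By Theorem \ref{separation}(ii) we may assume that $u_1\ne0$. Lemma \ref{raise}(i) shows that $\tau_ju=u$ for all $j$. By Lemma \ref{raise}(ii), (A1) and (A2), the element $u$ is plain. So is any multiple $Gu$.
\end{proof}

So far $c$ has been arbitrary. We say that $c$ is {\it admissible} if $I$ has a total order such that each $j\in I$ satisfies one of the following:
\begin{itemize}
\item[(a)] $c^{2d_j}\ne1$;
\item[(b)] there is $j'>j$ with $b_{jj'}(m)\ne0$ for all $m\in d_j\N$.
\end{itemize}
If all $d_j$ equal $1$, this just means $c\ne\pm1$. Note that $c^{-1}$ is admissible, for the same order, whenever $c$ is.

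\begin{thm}\label{main}
Let $A$ be a reduced Drinfeld algebra of admissible charge $c$. Then $\mu:S^-\ot H\ot S^+\to A$ is bijective, and $A$ is a simple ring.
\end{thm}

\begin{proof}
Suppose that $\cJ\ne0$. Let $\Omega$ be the set of pairs $(\al,\be)$ such that $M_{\al,\be}$ contains a nonzero plain element. Equivalently, the multiplication map $S^-_\al\ot S^+_\be\to A$ is not injective. By Corollary \ref{plain}, $\Omega$ is not empty.

Order $Q_+$ lexicographically, comparing the coefficients of smaller colours first. This is a well-ordering. Choose $(\al,\be)\in\Omega$ with $\al+\be$ minimal. Since $A\ne0$, we have $(\al,\be)\ne(0,0)$. Passing to $A^{\mathrm{op}}$ exchanges $\al$ and $\be$ in all elements of $\Omega$, so by Remark \ref{opposite} we may assume that $\be\ne0$. Choose $j$ with $\be-\al_j\in Q_+$.

Apply Lemma \ref{commutator} to a nonzero plain $u\in M_{\al,\be}$. The first term of \eqref{key} vanishes, because $\tau_ju=u$. The last sum vanishes for large $l$, because $v_s^-=0$ for $s\ll0$ and $\psi^-_{j,n}=0$ for $n>0$. The elements $v_s^+$ are plain. They are not all zero, by Lemma \ref{derivation}(iii) and torsion-freeness. Let $s_0$ be the largest $s$ with $v^+_s\ne0$. For all large $m\in d_j\N$, taking $l=m-s_0$, we obtain
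$$u^{(m)}=\sum_{s\le s_0}v_s^+\,(K_j^+)^{-1}\psi^+_{j,m-s_0+s}\in M_{\al,\be-\al_j}.$$
For $n>0$, the element $(K_j^+)^{-1}\psi^+_{j,n}$ is $a_{j,n}$ plus a polynomial in the $a_{j,k}$ with $0<k<n$. Hence $u^{(m)}$ involves only $\gamma=1$ and the $a_{j,k}$ with $k>0$, and
\begin{equation}\label{strip}
\partial u^{(m)}/\partial a_{j,m}=v^+_{s_0}\ne0.
\end{equation}
\vskip5pt

\noindent{\bf Case 1.} The colour $j$ satisfies (a).\vskip5pt

We can choose $m$ large with $c^{2m}\ne1$. By \eqref{strip} and Theorem \ref{separation}(ii), we have $v_{s_0}^+\in M_{\al,\be-\al_j}$. So $(\al,\be-\al_j)\in\Omega$, which contradicts minimality.\vskip5pt

\noindent{\bf Case 2.} The colour $j$ satisfies (b).\vskip5pt

Starting from $u^{(m)}$, apply Lemma \ref{raise}(i) with the colour $j'$ as long as possible. The size drops at each step. So for some $n\in\Z_+$ we reach a nonzero $\tau_{j'}$-invariant element of $M_{\al+n\al_{j'},\be-\al_j}$, which involves only $\gamma=1$ and the $a_{j,k}$ with $k>0$. By \eqref{constant} and (b) it is plain. Thus $(\al+n\al_{j'},\be-\al_j)\in\Omega$. Since $j'>j$, this again contradicts minimality.\vskip5pt

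We conclude that $\mu$ is bijective. If $J$ is a proper ideal of $A$, then $A/J$ is also a reduced Drinfeld algebra of charge $c$. So the composition $V\to A\to A/J$ is injective, and $J=0$.
\end{proof}

\section{Ideals of quantum affine algebras at nonzero level}

Let $\g$ be a finite-dimensional simple Lie algebra with symmetrized Cartan matrix $(B_{ij})$, normalized so that short roots have $B_{ii}=2$. Let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$, and $\omega$ a primitive $r$-th root of unity. Let $I$ be a set of representatives of the $\sigma$-orbits of vertices that forms a connected subdiagram. Put $d_i=r$ if $\sigma i=i$, and $d_i=1$ otherwise.

The affine Lie algebra attached to $(\g,\sigma)$ has simple roots $\al_i$, $i\in\{0\}\cup I$, and $\al_0$ has coefficient $1$ in the null root $\delta$. All affine types arise in this way \cite{K}. We normalize the form by $(\al_i,\al_j)=\sum_{s=0}^{r-1}B_{i,\sigma^sj}$ for $i,j\in I$.

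Let $q\in\kk^*$ be not a root of unity, and $q_i=q^{(\al_i,\al_i)/2}$. In type $A_{2n}^{(2)}$ this requires a square root of $q$ in $\kk$. The algebra $U$ is generated by $E_i,F_i$ and commuting elements $K_i^{\pm1}$, $i\in\{0\}\cup I$, subject to
$$K_iE_j=q^{(\al_i,\al_j)}E_jK_i,\quad K_iF_j=q^{-(\al_i,\al_j)}F_jK_i,\quad[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}$$
and the quantum Serre relations. The element $C=K_\delta$ is central. Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$. By the triangular decomposition, $U$ is free over $\kk[C^{\pm1}]$, and $U^\pm$ embed in $U_c=U/(C-c)$ for every $c\in\kk^*$.

Let $\Gamma$ be the group generated by the $K_i$, $i\in I$. Put $K_i^\pm=K_i^{\pm1}$, $\chi_j(K_i)=q^{(\al_i,\al_j)}$ and
$$\zeta_{ij}(u)=\prod_{s=0}^{r-1}\frac{q^{B_{i,\sigma^sj}}-\omega^su}{1-\omega^su}.$$
Then for $m>0$
\begin{equation}\label{bm}
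b_{ij}(m)=\frac1m\sum_{s=0}^{r-1}\omega^{sm}\big(q^{mB_{i,\sigma^sj}}-q^{-mB_{i,\sigma^sj}}\big).
\end{equation}
Condition (A2) holds because the form is positive definite on $\bigoplus_{i\in I}\Z\al_i$. The quantum Cartan matrix $(q^{mB_{ij}}-q^{-mB_{ij}})$ of $\g$ is invertible, since its determinant is well known to vanish only at roots of unity. It commutes with $\sigma$. Up to nonzero factors in its rows, \eqref{bm} is the matrix of its restriction to an eigenspace of $\sigma$. So (A1) holds too.

We need the following part of Drinfeld's realization \cite{Dr}, see \cite{Be} for the untwisted types and \cite{Da} for all types. The algebra $U$ is generated by $C^{\pm1}$, $\Gamma$ and elements $e_{i,k},f_{i,k},a_{i,m}$ that satisfy \eqref{r1}--\eqref{r4} with $C$ in place of $c$. Moreover $e_{i,0}=E_i$, $f_{i,0}=(q_i-q_i^{-1})F_i$, and
\begin{equation}\label{positive}
e_{i,k}\in U^+,\qquad C^kK_i^{-1}f_{i,k}\in U^+,\qquad\forall\ k>0.
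\end{equation}
In the notation of \cite{Da}, for $m>0$,
\begin{gather*}
e_{i,k}=X^+_{i,k},\qquad f_{i,k}=(q_i-q_i^{-1})X^-_{i,k},\\
a_{i,m}=(q_i-q_i^{-1})H_{i,m},\qquad a_{i,-m}=-(q_i-q_i^{-1})C^mH_{i,-m}.
\end{gather*}
These sources take $q$ to be an indeterminate. We use the realization in its usual form for any $q$ that is not a root of unity. Thus $U_c$ is a Drinfeld algebra of charge $c$.

For untwisted types and generic $q$, the next lemma is contained in \cite{NT}. We give a short proof that covers all types.

\begin{lem}\label{reduced}
The ideals $\ker\Up^\pm$ map to zero in $U$. In particular, every $U_c$ is reduced.
\end{lem}

\begin{proof}
An element of $U$ that kills all integrable modules is zero. See \cite[Proposition 3.5.4]{Lu} or \cite[Proposition 5.11]{Ja}; the proof uses only the triangular decomposition, the Serre relations, and that $q$ is not a root of unity. So it suffices to show that $\ker\Up^\pm$ kills each integrable module $W$ on which $C$ is a scalar.

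Let $x\in\cF_\be^+\cap\ker\Up^+$. We use induction on $\hgt\be$, the case $\be=0$ being trivial. By Lemma \ref{derivation}(i), (ii) and the induction hypothesis, $x$ commutes on $W$ with every $F_j$, $j\in I$. Choose $j\in I$ with $(\be,\al_j)>0$, and decompose $W$ into finite-dimensional irreducible modules over $\langle E_j,F_j,K_j^{\pm1}\rangle$. Let $v$ be a highest weight vector of one of them, of weight $k\in\Z_+$. Then $F_j^{k+1}xv=xF_j^{k+1}v=0$. But $xv$ has weight at least $k+1$, and $F_j^{k+1}$ is injective on such a weight space. Hence $xv=0$, and then $xF_j^sv=0$ for all $s$. So $xW=0$.

The argument for $\ker\Up^-$ is the same, with Remark \ref{opposite} and with $E_j$ in place of $F_j$.
\end{proof}

Let $\widetilde U_c=U_c[D^{\pm1}]$ be the usual extension by the degree operator. Conjugation by $D$ fixes $\Gamma$ and multiplies $e_{i,k},f_{i,k},a_{i,k}$ by $q^k$.

\begin{thm}\label{affine}
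Let $c\in\kk^*$. Each of the algebras $U_c$ and $\widetilde U_c$ is simple if and only if $c\ne\pm1$.
\end{thm}

\begin{proof}
If $c=\pm1$, both algebras have a one-dimensional module. On it all $E_i,F_i$ act as $0$, $K_0$ acts as $c$, and $D$ and the other $K_i$ act as $1$. So they are not simple.

Let $c\ne\pm1$. The set $I'=\{j\in I\mid d_j=1\}$ is not empty, and its elements satisfy (a). Order $I$ so that the distance to $I'$ in the Dynkin diagram weakly decreases. A vertex $j\notin I'$ has a neighbour $j'>j$, and \eqref{bm} gives $b_{jj'}(m)=\frac rm(q^{-m}-q^m)\ne0$ for $m\in r\N$. So $c$ is admissible, and $U_c$ is simple by Lemma \ref{reduced} and Theorem \ref{main}.

A skew Laurent extension of a simple ring is simple if no nonzero power of the automorphism is inner \cite[Theorem 1.8.5]{MR}. Suppose that $D^n$, $n\ne0$, acts on $U_c$ as conjugation by a unit $\mu(u)$. Then
$$[p_{i,m},\mu(u)]=(1-q^{nm})\,p_{i,m}\,\mu(u).$$
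Take $m\in d_i\N$ so large that no $a_{j,\pm m}$ occurs in $u$, and apply $\mu^{-1}$. By \eqref{ad} no $a_{j,m}$ occurs on the left, while some $a_{j,m}$ occurs on the right. This contradiction shows that $\widetilde U_c$ is simple.
\end{proof}

\begin{cor}\label{ideals}
The following hold.
\begin{enumerate}
\item A nonzero $U$-module on which $C$ acts as a scalar $c\ne\pm1$ has annihilator $(C-c)U$. This applies to every nontrivial integrable highest weight module.
\item Every ideal of $U[(C^2-1)^{-1}]$ is generated by a polynomial in $C$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate. For (2), note that $U'=U[(C^2-1)^{-1}]$ is free over the principal ideal domain $Z=\kk[C^{\pm1},(C^2-1)^{-1}]$. By Theorem \ref{affine}, applied over the residue fields of $Z$, the fibre of $U'$ at each prime of $Z$ is simple.

Let $J\ne0$ be an ideal, and let $\varphi\in Z$ be the greatest common divisor of the coordinates of its elements. Then $J=\varphi J'$, where $J'$ is an ideal with nonzero image in every fibre. The generic fibre shows that $U'/J'$ is killed by a nonzero element of $Z$. The closed fibres show that multiplication by each prime element of $Z$ is surjective on $U'/J'$. Hence $J'=U'$.
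\end{proof}

Theorem \ref{main} is not limited to Kac-Moody type. Let $q_1,q_2\in\kk$ now be algebraically independent over $\Q$, and $q_3=(q_1q_2)^{-1}$. Let $\cE$ be the elliptic Hall algebra of Burban and Schiffmann \cite{BuS}, also called quantum toroidal $\mathfrak{gl}_1$, with its two central generators $C$ and $K$. We use the following known facts.

The algebra $\cE$ is free over $\kk[C^{\pm1},K^{\pm1}]$ \cite{BuS}. It is generated over this ring by elements satisfying \eqref{r2}--\eqref{r4} for one colour, with $d=1$, $c=C$, $K^\pm=K^{\pm1}$ and
$$\zeta(u)=(1-q_1^{-1}u)(1-q_2^{-1}u)(1-q_3^{-1}u)/(1-u)^3,$$
see \cite{S}. The subalgebras generated by the $e_k$ and by the $f_k$ are $S^+$ and $S^-$ \cite{SV,N1}. Finally, $\cE$ has an automorphism that exchanges the sets $\{C^{\pm1}\}$ and $\{K^{\pm1}\}$ \cite{BuS,Mi}.

\begin{thm}\label{hall}
Let $c,\kappa\in\kk^*$. Then $\cE/(C-c,K-\kappa)$ is simple if and only if $(c^2,\kappa^2)\ne(1,1)$.
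\end{thm}

\begin{proof}
Take $\Gamma=\{1\}$ and $K^\pm=\kappa^{\pm1}$. For $m>0$ we have $b(m)=-\frac1m\prod_{s=1}^3(1-q_s^m)\ne0$. So the quotient is a reduced Drinfeld algebra. If $c^2\ne1$, it is simple by Theorem \ref{main}. The automorphism reduces the case $\kappa^2\ne1$ to this one. If $c^2=\kappa^2=1$, there is a one-dimensional module on which all $e_k,f_k,a_m$ act as zero.
\end{proof}

\section{Quotients of quantum affine algebras at level zero}

We keep the notation for $U$ from Sect.6. When $c=\pm1$, the derivatives in \eqref{ad} disappear. Corollary \ref{plain} is still valid, and we will use it to show that nonzero ideals are large.

The following classical lemma is a variant of the results of \cite{BS}, and the reduction in its Claim 2 comes from \cite{IS}. We include a proof for the subalgebra that we need.

\begin{lem}\label{classical}
Let $\fa$ be the positive part of an affine Lie algebra over an algebraically closed field $\kk_0$ of characteristic zero, graded by height. If $J$ is a nonzero graded ideal of $U(\fa)$, then the dimensions of the graded components of $U(\fa)/J$ are bounded by a polynomial.
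\end{lem}

\begin{proof}
We realize $\fa$ as the $\sigma$-equivariant part of $\n_+\oplus t\g[t]$, where $\n_+$ is the positive part of $\g$. It is a free $\kk_0[t^r]$-module of rank $\dim\g$. Passing to PBW symbols, it is enough to bound the quotient of $\Sym(\fa)$ by the ideal generated by a nonzero graded $\fa$-submodule $W\subseteq\Sym^n(\fa)$, $n\ge1$.

View $\Sym^n(\fa)$ as a space of symmetric tensors in $\g^{\ot n}[t_1,\dots,t_n]$. It is a finitely generated module of rank $(\dim\g)^n$ over the ring $\Lambda$ of symmetric polynomials in $T_a=t_a^r$. The actions of $\Lambda$ and $\fa$ commute.\vskip5pt

\noindent{\bf Claim 1.} $\Delta\Sym^n(\fa)\subseteq W$ for some nonzero $\Delta\in\Lambda$.\vskip5pt

Let $L=\kk_0(t_1,\dots,t_n)$. By the Vandermonde determinant, under evaluation at $t_1,\dots,t_n$ the image of $\fa$ spans $\g^{\oplus n}\ot L$, and the image of $\fa\cap\n_+[t]$ spans $\n_+^{\oplus n}\ot L$. The latter subalgebra acts nilpotently, so it kills a nonzero $v\in W$. Then $v$ is a polynomial multiple of $e_\theta^{\ot n}$, where $\theta$ is the highest root of $\g$. On such vectors $\theta^\vee\ot t^{rm}$, $m\ge1$, acts as $2\sum_aT_a^m$. Hence $\Lambda v\subseteq W$.

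So $W$ contains the $\Lambda$-module $U(\fa)\Lambda v$. This spans $\g^{\ot n}\ot L$ over $L$, because $\g^{\ot n}$ is absolutely irreducible over $\g^{\oplus n}$. It therefore has full rank in $\Sym^n(\fa)$, and the claim follows.\vskip5pt

Let $x$ belong to a homogeneous $\kk_0[t^r]$-basis of $\fa$, and put $y_k=xt^{rk}$. Write $\Delta=\sum\Delta_\lambda T^\lambda$, and let $\eta$ be the lexicographically largest exponent that occurs. Let $N$ be the largest entry of $\eta$.\vskip5pt

\noindent{\bf Claim 2.} Modulo the ideal generated by $W$, each monomial in the $y_k$ is a linear combination of monomials with fewer than $n$ factors $y_k$ such that $k\ge N$.\vskip5pt

Let $N\le\nu_1\le\dots\le\nu_n$, and write $y_\nu=y_{\nu_1}\cdots y_{\nu_n}$. By Claim 1,
$$\Delta\, y_{\nu-\eta}=\sum_\lambda\Delta_\lambda\,y_{\nu-\eta+\lambda}\in W.$$
For $\lambda\ne\eta$ the sequence $\nu-\eta+\lambda$ is lexicographically smaller than $\nu$, and so is its increasing rearrangement. Compare monomials of equal length by their increasing sequences of indices. This is a well-ordering compatible with multiplication, and we have rewritten $y_\nu$ in terms of smaller monomials. The claim follows by induction.\vskip5pt

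The number of monomials as in Claim 2 of height at most $h$ is bounded by a polynomial in $h$. There are only finitely many $x$, so the lemma is proved.
\end{proof}

\begin{thm}\label{growth}
Suppose that $q$ is transcendental over $\Q$ and $c=\pm1$. Then $U_c/J$ has finite Gelfand-Kirillov dimension for every nonzero proper ideal $J$ of $U_c$.
\end{thm}

\begin{proof}
We may assume that $\kk$ is algebraically closed.\vskip5pt

\noindent{\bf Claim 1.} $J\cap U^+\ne0$.\vskip5pt

Let $Y\subseteq S^-_\al\ot S^+_\be$ be the span of the tensors $y\ot x$ of monomials in which all indices are positive. If $k$ is the sum of the indices in $y$, put $\iota(y\ot x)=C^kK_\al^{-1}yx$. The sum of indices is a grading of $S^-$. So by \eqref{positive} and Lemma \ref{reduced} this defines a linear map $\iota:Y\to U^+$, which does not depend on $c$. For any charge, the multiplication map $Y\to U_c$ differs from $\iota$ only by the unit $K_\al$ and by a rescaling of the graded components of $Y$. It is injective for the charge $2$ by Theorem \ref{main}. Hence it is injective for every charge.

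Now apply Corollary \ref{plain} to $A=U_c/J$, for which $\cJ\ne0$. We get a nonzero plain $u\in\cJ\cap V_{\al,\be}$. Multiply $u$ by the product over all colours of the determinants \eqref{hankel}, with $k$ large. The result is nonzero, and it lies in $\cJ$ by \eqref{high}. It also lies in $Y$, because the multiplier is divisible by a high power of each variable. Its image in $U_c$ is a nonzero element of $J\cap K_\al U^+$. This proves the claim.\vskip5pt

Let $U^\pm_{\le h}$ be the span of the products of at most $h$ generators of $U^\pm$.\vskip5pt

\noindent{\bf Claim 2.} The dimension of the image of $U^+_{\le h}$ in $U_c/J$ is bounded by a polynomial in $h$.\vskip5pt

The top homogeneous components of the elements of $J\cap U^+$ span a nonzero graded ideal $J^+$ of $U^+$. It suffices to bound the graded dimensions of $U^+/J^+$.

Choose a valuation ring $\cO$ of $\kk$ that dominates the local ring of $\Q[q^{1/2}]$ at $q^{1/2}=1$. Its residue field $\kk_0$ is algebraically closed of characteristic zero. Let $U^+_\cO$ be the $\cO$-algebra defined by the quantum Serre relations. Its generic fibre is $U^+$ and its special fibre is $U(\fa)$. These have the same graded dimensions, see \cite[33.1]{Lu} and \cite[Theorem 9.11]{K}. So the graded components of $U^+_\cO$ are free of finite rank.

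In each degree, $J^+\cap U^+_\cO$ is a direct summand, since finitely generated torsion-free $\cO$-modules are free. Its reduction is therefore a graded ideal of $U(\fa)$ with the same graded dimensions as $J^+$. The claim now follows from Lemma \ref{classical}.\vskip5pt

Since $c=c^{-1}$, the automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ acts on $U_c$. So Claim 2 also holds for $U^-$. A product of $h$ of the generators $E_i,F_i,K_i^{\pm1}$ lies in $U^-_{\le h}U^0_{\le h}U^+_{\le h}$, where $U^0_{\le h}$ is the span of the products of at most $h$ elements $K_i^{\pm1}$. The images of all three factors in $U_c/J$ have polynomially bounded dimension. The theorem follows.
\end{proof}

The algebra $U_c$ itself has infinite Gelfand-Kirillov dimension, since it contains $U^+$. So for transcendental $q$, Theorems \ref{affine} and \ref{growth} give the quantum forms of both main theorems of \cite{BS}. The following questions are left open by our method.
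\smallskip

\noindent{\bf Problem.} Does Theorem \ref{growth} hold for every $q$ that is not a root of unity? What are the primitive ideals of $U_{\pm1}$?

\end{document}
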